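\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
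\title[Moduli of counterexamples to Mercat's conjecture]{The number of moduli of counterexamples to Mercat's conjecture in rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how special a curve of large genus $g$ must be for Mercat's conjecture to fail in rank 2 by a given amount. For $-1\le s\le(\frac15-\eps)g$, the curves on which the conjecture is violated by a bundle of degree $g-s$ with 4 sections form a locus of codimension exactly $3s+7$ in $\cM_g$. For $s\ge3$, allowing bundles of the same Clifford index with any number of sections lowers this codimension by at most 5.
\end{abstract}

\maketitle

\section{Introduction}

Mercat \cite{m} conjectured that the classical Clifford index of a curve also governs the number of sections of its semistable vector bundles. In rank 2 this is now known to hold on the general curve \cite{bf} and to fail on certain curves on K3-surfaces \cite{fo}, even by an arbitrarily large amount \cite{ln2}. These results leave open how large the set of exceptions is. In this paper we show that a failure of the conjecture costs six moduli for each unit by which the rank-2 Clifford index falls below its generic value. We also show that the known examples deform, away from the K3-surfaces, to families of the largest possible dimension.\\

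Let $C$ be a smooth complex projective curve of genus $g\ge4$, with Clifford index $\gamma_1$ and gonality $d_1\ge\gamma_1+2$. For a bundle $E$ of rank 2 on $C$ put $\gamma(E):=\frac12\deg E-h^0(E)+2$. Following \cite{ln1}, the rank-2 Clifford index of $C$ is
$$
\gamma'_2:=\min\left\{\gamma(E)\;\Big|\;\begin{array}{c}E\mbox{ semistable of rank 2,}\\ \deg E\le2g-2,\ h^0(E)\ge4\end{array}\right\}.
$$
One always has $\gamma_2'\le\gamma_1\le\left[\frac{g-1}2\right]$, and Mercat's conjecture in rank 2 is the equality $\gamma'_2=\gamma_1$. We write $B(2,d,4)$ for the locus of stable bundles of rank 2 and degree $d$ with $h^0\ge4$.

The first counterexamples are due to Farkas and Ortega \cite{fo}. Lange and Newstead \cite{ln2,ln3} then found, for all $s\ge-1$ and $g\ge2s+14$, curves of maximal Clifford index with $B(2,g-s,4)\ne\emptyset$. These curves lie on K3-surfaces of Picard number 2, so they have at most $g+18$ moduli. Examples with more sections are given in \cite{fo2}. Bakker and Farkas \cite{bf} proved the conjecture for the general curve, and showed that in odd genus $g\ge11$ it fails along a divisor of $\cM_g$, which corresponds to $s=-2$. We know of no earlier bound on the number of moduli of counterexamples which improves as $s$ grows through the range considered below.

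For $d=g-s$ define constructible subsets $X_s\subset X_s'$ of $\cM_g$ by
\begin{align*}
X_s&:=\left\{C\;\big|\;B(2,d,4)\neq\emptyset,\ \gamma_1>\tfrac d2-2\right\},\\
X'_s&:=\left\{C\;\big|\;\gamma'_2\le\tfrac d2-2,\ \gamma'_2<\gamma_1\right\}.
\end{align*}
By their components we mean the components of their closures. We prove the following.

\begin{theorem}\label{thm1.1}
For every $\eps>0$ there is a $g_0$ such that the following statements hold for $g\ge g_0$ and $d=g-s$ with $-1\le s\le\left(\frac15-\eps\right)g$.
\begin{itemize}
\item[(i)] The codimension of $X_s$ in $\cM_g$ is exactly $3s+7$. The curves of \cite{ln2,ln3} lie on a component of this codimension.
\item[(ii)] Let $C$ be general in any component of $X_s$ of codimension $3s+7$. Then $B(2,d,4)$ is finite. Each $E\in B(2,d,4)$ is generated with $h^0(E)=4$, and $\Lambda^2H^0(E)\ra H^0(\det E)$ has a kernel of dimension $1$.
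\item[(iii)] If $s\ge3$, the codimension of $X'_s$ is at least $3s+2$ and at most $3s+7$.
\end{itemize}
\end{theorem}

The expected dimension of $B(2,g-s,4)$ is $-4s-11$, so the usual count of parameters predicts the wrong codimension, namely $4s+11$. The true value is explained by (ii): the largest families consist of curves on a quadric threefold. Part (iii) extends the theorem of Bakker and Farkas, up to an additive constant, to arbitrary subvarieties of $\cM_g$ of codimension $j\le(\frac35-\eps)g$. The general curve of such a subvariety satisfies
$$
\gamma'_2\ge\min\left\{\gamma_1,\ \frac g2-\frac j6-3\right\},
$$
and the coefficient $\frac16$ is best possible (Corollary \ref{cor}).

The main step is a bound for families of curves on the Grassmannian $G$ of 2-dimensional quotients of $V=\CC^4$, which is a quadric in $\PP^5$. A morphism $f:C\ra G$ of degree $d$ is a surjection from $V\otimes\cO_C$ to a bundle $E$ of rank 2 and degree $d$. We call $f$ \emph{admissible} if $\sigma\wedge\tau\neq0$ in $H^0(\det E)$ for all independent $\sigma,\tau\in V$. Equivalently, $f(C)$ lies in no tangent hyperplane of $G$.

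\begin{theorem}\label{thm1.2}
For every $\eps>0$ there is a $g_0$ with the following property. Let $T$ be an irreducible variety parametrizing a family of admissible morphisms of degree $d\le g+2$ from curves of genus $g\ge g_0$ to $G$, in which each morphism occurs only finitely often. Suppose that the image of $T$ in $\cM_g$ has dimension greater than $(2+\eps)g$, and that the general curve of the family has gonality $d_1\ge\frac d2-3$ and Clifford index $\gamma_1$. Then
$$
\dim T-15\le\max\left\{3d-10,\ g+2d-\frac{\gamma_1}2+\eps g\right\}.
$$
If $d\le g+1$ and $\dim T-15=3d-10>g+2d-\frac{\gamma_1}2+\eps g$, then the image of every morphism of the family lies in a hyperplane.
\end{theorem}

We prove Theorem \ref{thm1.2} in Section 2. If the curves cannot move while passing through slightly more than $g$ fixed points, the Clifford index bounds the speciality of their normal bundles. If they can, they sweep out subvarieties of $G$ of bounded degree. The idea of explaining large families of curves by such subvarieties comes from work on curves in Fano varieties, in particular \cite{lrt}, where the source curve is fixed. Section 3 contains the proof of Theorem \ref{thm1.1}.

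\section{Proof of Theorem 1.2}

Put $m:=\dim T$, $\eta:=\eps/4$ and $J:=\lceil(1+\eta)g\rceil$. Throughout, $g$ is large in terms of $\eps$, and $c$ denotes constants depending only on $\eps$. We may shrink $T$, and so assume that it is smooth. Let $\cC\ra T$ be the family of curves and $\Phi:\cC\ra G$ the given morphism. We denote by $f:C\ra G$ the member corresponding to a very general point $t\in T$.

\begin{lem}\label{lem2.1}
\begin{itemize}
\item[(a)] $C$ has no map of degree $\ge2$ onto a curve of positive genus.
\item[(b)] $f$ is birational onto its image, whose span has dimension $\ge4$.
\item[(c)] Every non-zero subsheaf of $f^*T_G$ has slope $\le d+4$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By the Hurwitz formula, the curves with such a map lie in countably many subvarieties of $\cM_g$ of dimension $\le2g-2$.

(b) Every pencil of hyperplanes contains one which is tangent to $G$. So $f(C)$ lies in at most one hyperplane, and its degree is at least 4. If $f$ is not birational, then $f(C)$ is rational by (a), and $\frac d2-3\le d_1\le\frac d4$. Then $d_1\le3$, and the curves have at most $2g+1$ moduli, contrary to the hypothesis.

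(c) We have $f^*T_G=E'\otimes E$, where $E'$ is the dual of the kernel of $V\otimes\cO_C\ra E$. A line subbundle of $E$ contains at most one independent section from $V$. So a quotient line bundle has $h^0\ge3$, and hence degree $\ge d_1+1\ge\frac d2-2$. Thus $\mu_{\max}(E)\le\frac d2+2$. The surjection $V^*\otimes\cO_C\ra E'$ defines the same curve on the same quadric, so the same bound holds for $E'$. In characteristic 0, $\mu_{\max}$ is additive in tensor products.
\end{proof}

We may now assume that all members of the family are birational onto their images. Let $N$ be the quotient of $f^*T_G/T_C$ by its torsion subsheaf, and let $\delta$ be the length of this torsion. Then $N$ has rank 3, and
\begin{equation}\label{eq2.1}
\deg N=4d+2g-2-\delta,\qquad\chi(N)=4d-g+1-\delta.
\end{equation}
Let $U$ be the tangent space of $T$ at $t$. There is a natural map $U\ra H^0(N)$. For general points $x_1,x_2,\ldots$ of $C$, let $U_j\subset U$ consist of the vectors whose images vanish at $x_1,\ldots,x_j$, and let $r_j$ be the generic rank of $U_j\otimes\cO_C\ra N$. Clearly $3\ge r_0\ge r_1\ge\cdots$.

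Let $\cC^j$ be the $j$-fold fibre product of $\cC$ over $T$, and $\ev_j:\cC^j\ra G^j$ the evaluation map. The kernel of $d\ev_j$ at $(t,x_1,\ldots,x_j)$ projects isomorphically onto $U_j$. This gives the following form of a lemma of Arbarello and Cornalba \cite{ac}.

\begin{lem}\label{lem2.2}
The map $U\ra H^0(N)$ is injective.
\end{lem}

\begin{proof}
An irreducible curve of degree $d$ is determined by $d^2+1$ of its points. So for $j>d^2$ the map $\ev_j$ is generically finite, and $U_j=0$.
\end{proof}

\begin{prop}\label{prop2.3}
Theorem \ref{thm1.2} holds if $r_{J+3}=0$.
\end{prop}

\begin{proof}
Write $J':=J+3$ and $h:=h^1(N)$. By Lemma \ref{lem2.2} and \eqref{eq2.1},
\begin{equation}\label{eq2.2}
m\le4d-g+1-\delta+h.
\end{equation}
Let $A_0\subset K_C\otimes N^*$ be the subsheaf generated by the global sections, $A$ its saturation and $\rho$ its rank. Then $h=h^0(A)\ge\rho$.

Suppose first that $h=\rho$. If $\rho\le2$, then $m\le4d-g+3$. This is at most $3d+5$, and at most $3d+4$ when $d\le g+1$. If $\rho=3$, then $0\le\deg A=4(g-1-d)+\delta$. In this case \eqref{eq2.2} gives $m\le3d+3$ for $d\le g-1$, and $m\le3g\le3d$ for $d\ge g$. So the theorem holds when $h=\rho$.

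Now suppose that $h>\rho$. The kernel of the surjection $N\ra K_C\otimes A^*$ has rank $3-\rho$. Since $U_{J'}=0$, at most $(3-\rho)J'$ independent elements of $U$ are sections of this kernel. Hence $h^1(A)\ge m-(3-\rho)J'$, and by Riemann-Roch
\begin{equation}\label{eq2.3}
\deg A=\rho(g-1)+h-h^1(A)\le3J'+h-m.
\end{equation}
On the other hand, $\rho-1$ general sections give an exact sequence
$$
0\ra\cO_C^{\rho-1}\ra A_0\ra\det A_0\ra0,
$$
so $h^0(\det A)\ge h-\rho+1\ge2$. If $h^1(\det A)\le1$, it follows that $\deg A\ge h+g-4$. Then \eqref{eq2.3} gives $m\le(2+3\eta)g+16$, which contradicts $m>(2+\eps)g$. Therefore $\det A$ contributes to the Clifford index, and $\deg A\ge\gamma_1+2h-6$. By \eqref{eq2.3} we get $h\le3J'-m-\gamma_1+6$. Substituting this in \eqref{eq2.2} yields
$$
m\le g+2d-\frac{\gamma_1}2+\frac32\eta g+10.\qedhere
$$
\end{proof}

For the rest of this section we assume that $r_{J+3}\ge1$. The four numbers $r_J,\ldots,r_{J+3}$ then lie in $\{1,2,3\}$, so there is a $j\ge J$ with $r_j=r_{j+1}=:r\ge1$.

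\begin{lem}\label{lem2.4}
There is a rational map $t\mapsto Y_t$ from $T$ to a Chow variety of $G$ such that $Y=Y_t$ is irreducible of dimension $r+1$ and is swept out by the curves parametrized by the component $\Lambda$ through $t$ of the fibre of this map. Let $\cC_\Lambda\ra\Lambda$ be the restricted family, let $B$ be the image of $d\Phi:T_{\cC_\Lambda}|_C\ra f^*T_G$ and let $b:=\deg B$. Then $B$ has rank $r+1$, and
\begin{equation}\label{eq2.4}
rJ\le\dim\Lambda\le b+(2-r)(g-1).
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma$ be the component of the fibre of $\ev_j$ through a general point $(t,x_1,\ldots,x_j)$. The curves parametrized by $\Sigma$ sweep out an irreducible variety $Y(t;x_1,\ldots,x_j)$, which has dimension $r_j+1$ by generic smoothness. It contains the variety $Y(t;x_1,\ldots,x_{j+1})$ defined in the same way. Since $r_j=r_{j+1}$, the two are equal. The second is symmetric in its $j+1$ points, so the first does not change when one $x_i$ is replaced by another general point. It therefore depends only on $t$, and we call it $Y_t$.

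By construction $Y_t$ is constant on a dense open subset of $\Sigma$. So the curves of $\Lambda$ sweep out $Y$, and the tangent space $U'$ of $\Lambda$ at $t$ contains $U_j$ for every general choice of the $x_i$. In particular $B$ has rank $r+1$. Its image $N'$ in $N$ is the subsheaf generated by $U'$. This has rank $r$ and degree at most $b+2g-2$.

The elements of $U_j$ are sections of $N'(-x_1-\cdots-x_j)$ which generate this sheaf generically. Hence each of $x_1,\ldots,x_j$ in turn imposes $r$ conditions on $U'$, and $\dim U'\ge rJ$. Moreover, a non-zero map $N'\ra K_C$ would give a non-zero section of $K_C$ vanishing at $j\ge g$ general points. Thus $H^1(N')=0$, and $\dim U'\le\chi(N')\le b+(2-r)(g-1)$.
\end{proof}

We need to bound the degree of $Y$. The next lemma uses the jet argument of Ran and Clemens \cite{rc}. Let $R_k$ be the part of degree $k$ of the homogeneous coordinate ring of $Y\subset\PP^5$.

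\begin{lem}\label{lem2.5}
Put $n:=r+1$, and suppose that $\mu_{\min}(B)\ge\mu>0$. Then
$$
\deg Y\le2\left(\frac{2d}\mu\right)^n\quad\mbox{and}\quad b+2\mu(\dim R_1-n-1)\le d\dim R_1.
$$
\end{lem}

\begin{proof}
Let $L:=f^*\cO(1)$ and $\cK_0:=R_k\otimes\cO_C$. For $i\ge1$ consider the bundle of $(i-1)$-jets of $\Phi^*\cO(k)$ on $\cC_\Lambda$, restricted to $C$, and let $\cK_i$ be the kernel of the natural map from $\cK_0$ to this bundle. Then $\cK_i=0$ for large $i$, and $\cK_i/\cK_{i+1}$ embeds in $S^i(\Omega_{\cC_\Lambda}|_C)\otimes L^k$. At a general point of $C$, the map $\cC_\Lambda\ra Y$ is a submersion to the smooth locus of $Y$. So $\cK_i/\cK_{i+1}$ lies generically, and hence everywhere, in the subbundle $S^iB^*\otimes L^k$. If its rank is $a_i$, its degree is therefore at most $a_i(kd-i\mu)$.

These degrees add up to 0, so $\sum ia_i\le\frac{kd}\mu\sum a_i$. Thus the indices $i\le2kd/\mu$ account for at least half of $\sum a_i=\dim R_k$. Since $a_i\le\binom{i+n-1}{n-1}$, we get
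$$
\dim R_k\le2\binom{[2kd/\mu]+n}n,
$$
and the first inequality follows as $k\ra\infty$.

For $k=1$ we have $a_0=1$, $a_1=n$ and $\deg\cK_1/\cK_2\le nd-b$. Adding up the degrees gives the second inequality.
\end{proof}

For surfaces we use minimal models instead.

\begin{lem}\label{lem2.6}
If $r=1$, then $\deg Y\le c$ and $b\le\frac32d+3$.
\end{lem}

\begin{proof}
By \eqref{eq2.4} we have $b\ge\eta g$, and $b\le2d+8$ by Lemma \ref{lem2.1}(c). So $d$ is large, and the ratios $d/b$ and $d/d_1$ are bounded in terms of $\eps$.

Let $S$ be the minimal resolution of the normalization of $Y$, and $H$ the pull-back of the hyperplane class. Then $H^2=\deg Y\ge3$ by Lemma \ref{lem2.1}(b). The rational map $\cC_\Lambda\dashrightarrow S$ is defined outside codimension 2, and hence along $C$. The image $\Gamma$ of $C$ in $S$ moves in a covering family, so it is nef, and $H\cdot\Gamma=d$. Since $B$ is isomorphic to a subsheaf of $T_S|_C$ of full rank, $-K_S\cdot\Gamma\ge b>0$. Thus $S$ is birationally ruled.

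Suppose that $S$ is ruled over an irrational curve. Then $C$ dominates this curve, and maps isomorphically to it by Lemma \ref{lem2.1}(a). This gives a surjection $B\ra T_C$, whose kernel has degree $b+2g-2>d+4$. This contradicts Lemma \ref{lem2.1}(c), so $S$ is rational.

We run the minimal model program with scaling of $H$. Every $K_S$-negative extremal ray is spanned by a curve $R$ with $-K_S\cdot R\le3$ (see \cite[Chapter 1]{km}), and $H\cdot R\ge1$ by the minimality of $S$. So there is a least $\tau$ for which $K_S+\tau H$ is nef, and this class vanishes on one such ray. Contract that ray. If the contraction is birational, repeat the process with the push-forward of $H$. The successive values of $\tau$ do not increase; let $a>0$ be the last. We obtain a birational morphism $\phi:S\ra S'$, where $S'$ is $\PP^2$ or a $\PP^1$-bundle over $\PP^1$ with fibre $F$. With $H':=\phi_*H$, we have
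$$
K_{S'}+aH'\equiv0\quad\mbox{or}\quad K_{S'}+aH'\equiv xF\ \mbox{ with }x\ge0
$$
in the two cases respectively. Moreover $H'^2\ge H^2$, and the divisor $K_S+aH-\phi^*(K_{S'}+aH')$ is effective. We intersect it with $\Gamma$.

If $S'=\PP^2$, we get $b\le ad$, so $H^2\le H'^2=9/a^2\le9(d/b)^2$. As $H'^2\ge3$, the degree of $H'$ is at least 2. Hence $a\le\frac32$ and $b\le\frac32d$.

In the other case $\phi^*F\cdot\Gamma\ge d_1$, so
$$
b\le ad-xd_1,\qquad a=\frac2{H'\cdot F},\qquad a^2H'^2=(xF-K_{S'})^2=4x+8.
$$
Hence $a\ge b/d$ and $x\le2d/d_1$, and $H'^2\le c$. If $H'\cdot F\ge2$, then $b\le d$. If $H'\cdot F=1$, then $x=H'^2-2\ge1$, and $b\le2d-d_1\le\frac32d+3$.
\end{proof}

\begin{prop}\label{prop2.7}
Theorem \ref{thm1.2} holds if $r_{J+3}\ge1$.
\end{prop}

\begin{proof}
The difference $m-\dim\Lambda$ is the dimension of the family of the $Y_t$. It is bounded in terms of $\deg Y$.

If $r=3$, then $b\le4d$, and \eqref{eq2.4} gives $3J\le4d-g+1\le3g+9$, which is false for large $g$.

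If $r=1$, then Lemma \ref{lem2.6} and \eqref{eq2.4} give $m\le g+\frac32d+c$. Since $\gamma_1\le d$, this is at most $g+2d-\frac{\gamma_1}2+\eps g$.

Finally let $r=2$. By \eqref{eq2.4} and Lemma \ref{lem2.1}(c), we have $2J\le b\le3(d+4)$ and
$$
\mu_{\min}(B)\ge\mu:=b-2(d+4)\ge2\eta g-12.
$$
So $\deg Y\le c$ by Lemma \ref{lem2.5}. If $Y$ spans $\PP^5$, the same lemma gives $b+4\mu\le6d$, that is $5b\le14d+32$. Then $m\le\frac{14}5d+c<3d$, because $d\ge\frac23g-4$. Otherwise $Y$ is a hyperplane section of $G$, and it is smooth since $f$ is admissible. Then $b\le\deg f^*T_Y=3d$, and $m\le\dim\Lambda+5\le3d+5$. In this case the general curve of the family lies in a hyperplane, and hence every curve does.
\end{proof}

Propositions \ref{prop2.3} and \ref{prop2.7} together prove Theorem \ref{thm1.2}.

\section{Proof of Theorem 1.1}

Let $d=g-s$ with $-1\le s\le(\frac15-\eps)g$. For large $g$ we have
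\begin{equation}\label{eq3.1}
3d-10>(2+\eps)g\quad\mbox{and}\quad3d-10>g+\tfrac74d+1+\eps g.
\end{equation}
The group $PGL(V)$ has dimension 15. It acts on the admissible morphisms from a given curve with finite stabilizers, because their images span $\PP^5$ or a non-tangent hyperplane. The following lemma is due to Mercat (see \cite[Section 1.1]{bf}).

\begin{lem}\label{lem3.1}
Let $E$ be semistable of rank $2$ with $\deg E\le2g-2$ and $\gamma(E)<\gamma_1$. Then $E$ has no line subbundle with $h^0\ge2$. Hence every $4$-dimensional subspace $V\subset H^0(E)$ generates a subsheaf $E_V$ of rank $2$ and defines an admissible morphism of degree $\deg E_V$.
\end{lem}

\begin{proof}
Suppose that $A$ is such a subbundle, and put $A':=E/A$. For a line bundle write $\gamma=\deg-2h^0+2$. Since $\deg A\le g-1$, we have $\gamma(A)\ge\gamma_1$. As $2\gamma(E)\ge\gamma(A)+\gamma(A')$, it follows that $\gamma(A')<\gamma_1$. So $h^0(A')\le1$ or $h^1(A')\le1$. In the first case $\gamma(A')\ge\deg A'\ge\deg A\ge\gamma_1$. In the second case
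$$
\gamma(E)\ge g+1-h^1(E)\ge g-h^1(A)=\gamma(A)+h^0(A)-1>\gamma_1.
$$
Both are contradictions.
\end{proof}

\begin{prop}\label{prop3.2}
Every component $Z$ of $X_s$ has dimension at most $3d-10$. If equality holds, the general $C\in Z$ has the properties stated in Theorem \ref{thm1.1}(ii).
\end{prop}

\begin{proof}
Suppose that $\dim Z\ge3d-10$. Consider the admissible morphisms of any degree $d'\le d$ from curves of $Z$. By Lemma \ref{lem3.1}, some component of the space of these morphisms dominates $Z$. Let $T$ be any such component, or rather a generically finite cover of it which carries a family. The general curve of $Z$ has $\gamma_1>\frac d2-2$ and $d_1>\frac d2$. So Theorem \ref{thm1.2} and \eqref{eq3.1} give
$$
3d-10\le\dim Z\le\dim T-15\le3d'-10.
$$
Hence $d'=d$ and equality holds throughout. By the last assertion of Theorem \ref{thm1.2}, the morphisms in $T$ map into hyperplanes.

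Thus, for general $C\in Z$, the admissible morphisms of degree $\le d$ all have degree $d$, form finitely many orbits, and map into exactly one hyperplane each. If $E\in B(2,d,4)$ were not generated, or had $h^0(E)\ge5$, then some $E_V$ would have degree less than $d$. The assertions of (ii) follow.
\end{proof}

To see that the bound is attained, we use the following results of Lange and Newstead \cite[Section 2, Theorem 3.3 and the proof of Lemma 3.1]{ln3}, which remove an arithmetic hypothesis from \cite{ln2}. For $s\ge-1$ and $g\ge2s+14$ there is a smooth K3-surface $S\subset\PP^4$ of type $(2,3)$ containing a smooth non-degenerate curve $C$ of genus $g$ and degree $d=g-s$, with $\Pic(S)=H\ZZ\oplus C\ZZ$. The curve $C$ has $\gamma_1=\left[\frac{g-1}2\right]$, and the general $D\in|C-H|$ is smooth and irreducible.

The quadric $Q$ containing $S$ is smooth, since a quadric of rank $\le4$ would cut out on $C$ a pencil of degree $\le\frac d2<\gamma_1+2$. We identify $Q$ with a hyperplane section of $G$.

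\begin{lem}\label{lem3.3}
For these curves $h^0(T_Q|_C)\le10$.
\end{lem}

\begin{proof}
Let $\cE$ be the restriction to $S$ of the universal quotient bundle. It is generated, with $c_1(\cE)=H$ and $c_2(\cE)=3$. Since $Q$ is a Lagrangian Grassmannian, $T_Q|_S=S^2\cE=\End_0(\cE)(H)$. We have $H\cdot D=d-6$ and $D^2=2s+4$. For $\xi=xH+yC$,
\begin{equation}\label{eq3.2}
(H\cdot\xi)^2=y^2\Delta+6\xi^2,\quad\mbox{where }\Delta:=d^2-12(g-1)=(H\cdot D)^2-6D^2.
\end{equation}
Recall also that, if $A$ is a saturated line bundle in a bundle $\cF$ of rank 2 on $S$, then $(2A-c_1(\cF))^2\ge c_1(\cF)^2-4c_2(\cF)$.

We first show that $\cE$ is slope stable with respect to $H$. Suppose that $A\subset\cE$ is saturated with $H\cdot A\ge3$. As $\cE$ is generated and $c_2(\cE)\ne0$, the class $H-A$ is effective and non-zero. So $3\le H\cdot A\le5$. Then $\xi=2A-H$ has $y\neq0$, $\xi^2\ge-6$ and $0\le H\cdot\xi\le4$. This contradicts \eqref{eq3.2} for large $g$. So $\cE$ is stable. Since $\chi(\End\cE)=8+c_1^2-4c_2=2$, we get $H^1(\End_0\cE)=0$.

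Next we show that $\cE|_D$ is stable, by the argument of Bogomolov's restriction theorem. Otherwise it has a quotient line bundle of degree $\le\frac12H\cdot D$. Let $\cF$ be the kernel of the surjection from $\cE$ to this line bundle. Then $c_1(\cF)=H-D$ and $c_1(\cF)^2-4c_2(\cF)\ge D^2-6$. Hence $\chi(\End\cF)\ge D^2+2\ge4$, so $\cF$ is not simple and therefore not slope stable. Choose a saturated $A\subset\cF$ such that $\xi:=2A-H+D$ satisfies $H\cdot\xi\ge0$. Here $y$ is odd and $\xi^2\ge D^2-6$. So \eqref{eq3.2} gives $(H\cdot\xi)^2\ge(H\cdot D)^2-36$. But the stability of $\cE$ gives $H\cdot\xi\le H\cdot D-1$. These inequalities are incompatible for $H\cdot D\ge19$.

So $H^0(\End_0\cE|_D)=0$. It follows that
$$
H^1(T_Q|_S(-C))=H^1(\End_0(\cE)(-D))=0.
$$
Also $H^1(T_Q(-S))=H^1(\Omega^2_Q)=0$. Every section of $T_Q|_C$ therefore extends to $Q$, and $h^0(T_Q)=10$.
\end{proof}

The Hilbert scheme of $Q$ has dimension at least $\chi(N_{C/Q})=3d$ at $C$. By Lemma \ref{lem3.3}, the fibre of its map to $\cM_g$ has dimension at most 10 at $C$. So the deformations of $C$ in $Q$ have at least $3d-10$ moduli. Small deformations still have maximal Clifford index and span $\PP^4$, so they are admissible. The corresponding bundles are stable, since their quotient line bundles have degree at least $d_1+1>\frac d2$. Hence these curves belong to $X_s$. As $3g-3-(3d-10)=3s+7$, this and Proposition \ref{prop3.2} prove parts (i) and (ii) of Theorem \ref{thm1.1}.\\

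For (iii) we reduce to 4 sections. The analogous reduction for line bundles is due to Coppens and Martens \cite{cm} and rests on \cite{fhl}. The bundles which occur here need not be ample, so we use the following argument in the style of Sommese \cite{so}.

\begin{lem}\label{lem3.4}
Let $P$ be a projective variety and $\Omega\ra P$ a bundle of affine spaces of dimension $n$. Suppose that there is a proper morphism $\psi$ from $\Omega$ to an affine variety with fibres of dimension $\le q$. Then $\dim P\le n+q$.
\end{lem}

\begin{proof}
The sheaf $R^i\psi_*\QQ$ vanishes for $i>2q$, and its support has dimension at most $\dim\Omega-\frac i2$. By Artin's vanishing theorem (see \cite[Section 3.1]{la}) and the Leray spectral sequence, $H^k(\Omega,\QQ)=0$ for $k>\dim\Omega+q$. On the other hand $H^{2\dim P}(\Omega,\QQ)=H^{2\dim P}(P,\QQ)\ne0$.
\end{proof}

\begin{prop}\label{prop3.5}
Let $C$ be a curve with $\gamma'_2<\gamma_1$, and put $e:=2\gamma'_2+4$. Then for some $d'\le e+5$ the space of admissible morphisms $C\ra G$ of degree $d'$ is non-empty and has dimension at least $15+2(d'-e)$.
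\end{prop}

\begin{proof}
Let $E$ compute $\gamma'_2$, and put $W:=H^0(E)$ and $k:=\dim W$. Then $\deg E=e+2k-8$ and $e\le2\gamma_1+3\le g+2$. By Lemma \ref{lem3.1}, the linear projection $\Gr(2,W)\ra|\det E|$ has no base points, and is therefore finite. As in \cite{pr}, it follows that $h^0(\det E)\ge2k-3$. So $h^1(\det E)\ge g+4-e\ge2$, and $\gamma_1\le e-2k$. Hence
\begin{equation}\label{eq3.3}
2k-8<d_1.
\end{equation}

Let $\ell$ be the largest colength of $E_V$ in $E$ for $V\in\Gr(4,W)$, and put $d':=\deg E-\ell$. If $\ell>2k-8$, then $d'<e$ and we are done. So assume that $\ell\le2k-8$.

In $\Gr(4,W)\times\operatorname{Quot}^\ell(E)$, which has dimension $4(k-4)+2\ell$, consider the pairs consisting of a subspace $V$ and a subsheaf of colength $\ell$ containing $E_V$. They form the zero locus of a section of a bundle of rank $4\ell$. Let $P$ be a component of this locus. Then
$$
\dim P\ge4(k-4)-2\ell=2(d'-e).
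$$
By the maximality of $\ell$, the subsheaf is equal to $E_V$, and $H^0(E_V)=V$, at every point of $P$. So $P$ maps injectively to $\Gr(4,W)$. Write $\det E_V=\det E(-D_V)$. By \eqref{eq3.3} we have $h^0(\cO_C(D_V))=1$.

The inclusion spans $\Hom(E_V,E)$. Indeed, the determinant is a quadratic map from this space to the line $H^0(\cO_C(D_V))$. If the space had dimension $\ge2$, it would contain a map of rank 1. The image of that map would be a quotient line bundle of $E_V$, so it would have $h^0\ge3$, contrary to Lemma \ref{lem3.1}. Hence distinct points of $P$ give distinct $PGL_4$-orbits of morphisms. It remains to prove that $\dim P\le10$, which we do in three steps.

Let $\cV$ be the tautological bundle of rank 4 on $P$. On a subvariety where $D_V$ is constant, evaluation of sections of $\det E(-D_V)$ at a point $y\in C$ gives a surjection $\lambda_y:\Lambda^2\cV\ra\cO$.

\emph{Step 1. Let $P''\subset P$ be an irreducible closed subvariety on which $D_V$ is constant and $V$ contains a fixed $3$-dimensional space $V'$. Then $\dim P''\le2$.} If $V'$ generates a subsheaf of colength $\ell$, then $V$ is the space of sections of this subsheaf, and $P''$ is a point. Otherwise $\lambda_y$ vanishes on $\Lambda^2V'$ for some $y$. It then gives a surjection $V'\otimes(\cV/V')\ra\cO$. This amounts to three sections of the ample line bundle $(\cV/V')^*$ without a common zero, so $\dim P''\le2$.

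\emph{Step 2. Let $P'\subset P$ be an irreducible closed subvariety on which $D_V$ is constant and $V$ contains a fixed $2$-dimensional space $\Pi$. Then $\dim P'\le6$.} Choose $y$ such that $\lambda_y$ vanishes on $\Lambda^2\Pi$. Consider the $\PP^4$-bundle of lines in $\Lambda^2\cV/\Lambda^2\Pi$ over $P'$, with its natural map to the projective space of lines in $\Lambda^2W/\Lambda^2\Pi$. A splitting of $\Pi\subset W$ gives
$$
\Lambda^2V/\Lambda^2\Pi=\big(\Pi\otimes V/\Pi\big)\oplus\Lambda^2(V/\Pi).
$$
So a non-zero element of this space determines at least one line of $V/\Pi$. By Step 1, the fibres of the map have dimension $\le2$. Now $\lambda_y$ is a section of the pull-back of $\cO(1)$. The set where it does not vanish is an $\mathbb A^4$-bundle over $P'$, and by Stein factorization it is proper over an affine variety. Lemma \ref{lem3.4} gives $\dim P'\le6$.

\emph{Step 3.} Let $\mathcal G\ra P$ be the bundle of 2-dimensional subspaces $\Pi\subset V$. Define $\psi:\mathcal G\ra S^{d'}C$ by sending $(V,\Pi)$ to the divisor of $\Lambda^2\Pi\subset H^0(\det E_V)$. This divisor determines the class of $D_V$, hence $D_V$ itself, and hence $\Pi$ up to finitely many choices. By Step 2, the fibres of $\psi$ have dimension $\le6$. The divisors which do not contain a given point $x\in C$ form an affine open subset of $S^{d'}C$. Its inverse image consists of the pairs for which $\Pi$ maps isomorphically to the fibre of $E_V$ at $x$, and this is an $\mathbb A^4$-bundle over $P$. Lemma \ref{lem3.4} gives $\dim P\le10$.
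\end{proof}

Now let $s\ge3$, and let $Z$ be a component of $X'_s$ with $\dim Z\ge3d-10$. The general curve of $Z$ has $e=2\gamma'_2+4\le d$ and $\gamma_1>\frac e2-2$. By Proposition \ref{prop3.5} there is a family $T$ of admissible morphisms of some degree $d'\le e+5\le g+2$ which dominates $Z$ and satisfies
$$
\dim T\ge\dim Z+15+2(d'-e).
$$
Since $d_1>\frac e2>\frac{d'}2-3$, Theorem \ref{thm1.2} applies. Together with \eqref{eq3.1} it gives
$$
\dim Z\le\max\left\{d'+2e-10,\ g+\tfrac74e+1+\eps g\right\}\le3d-5.
$$
So $X'_s$ has codimension at least $3s+2$. As $X_s\subset X'_s$, its codimension is at most $3s+7$. This proves (iii), and with it Theorem \ref{thm1.1}.

\begin{cor}\label{cor}
Let $\eps>0$ and let $g$ be sufficiently large. If $Z\subset\cM_g$ is irreducible of codimension $j\le(\frac35-\eps)g$, then the general curve of $Z$ satisfies
$$
\gamma'_2\ge\min\left\{\gamma_1,\ \frac g2-\frac j6-3\right\}.
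$$
For every $j\ge4$ in this range with $j\equiv1\bmod3$, there is such a $Z$ whose general curve has $\gamma_1=\left[\frac{g-1}2\right]$ and $\gamma'_2\le\frac g2-\frac j6-\frac56$.
\end{cor}

\begin{proof}
If the inequality fails, the general curve of $Z$ lies in $X'_s$ for $s=\left[\frac j3\right]+3$. Theorem \ref{thm1.1}(iii), with $\eps/4$ in place of $\eps$, then gives $j\ge3s+2>j$. The second assertion follows from Theorem \ref{thm1.1}(i) with $j=3s+7$.
\end{proof}

\begin{rem}
The bound $s\le(\frac15-\eps)g$ enters only through \eqref{eq3.1}. If $\gamma_1=\left[\frac{g-1}2\right]$ and $s\le(\frac14-\eps)g$, then $3d-10$ exceeds both $(2+\frac\eps2)g$ and $g+2d-\frac{\gamma_1}2+\frac\eps2g$. So, on the open set of curves of maximal Clifford index, Theorem \ref{thm1.1} holds for $s\le(\frac14-\eps)g$. Asymptotically this is the whole range $g\ge4s+14$ of \cite{ln2}. Since $3d-10>g+19$, the very general curve of a component of dimension $3d-10$ lies on no K3-surface.
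\end{rem}

\begin{rem}
We have not computed $g_0$, and we do not know whether the codimension of $X'_s$ is exactly $3s+7$. The proof does not extend to rank $n\ge3$, where the normal bundle has rank $n^2-1$ and the line bundle $\det A$ of Proposition \ref{prop2.3} can be non-special. In particular, nothing is proved here about Mercat's conjecture in higher rank.
\end{rem}

\end{document}
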